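\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}\newcommand{\IF}{\mathbb{F}}\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CK}{\mathcal{K}}\newcommand{\CH}{\mathcal{H}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\setlist[enumerate]{label=\textup{\arabic*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremoz}{Theorem}
\newtheorem*{coroz}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{questionoz}{Question}
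\numberwithin{equation}{section}
\renewcommand{\theequation}{e\thesection.\arabic{equation}}

\title{On the UCT problem for actions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the equivariant K\"unneth theorem holds for two actions of a finite group whenever the crossed products of both actions and of their tensor product by cyclic subgroups satisfy the UCT. If the UCT problem has a positive answer, then every finite group action on a separable nuclear \cstar-algebra lies in the equivariant bootstrap class up to a tensor-nilpotent error. Izumi's question on strong approximate innerness of $\IZ_p$-actions on $\CO_2$ then becomes a cancellation problem for the Rokhlin property. The proof exploits a Galois symmetry of an Adams-type operation on the equivariant Kasparov category.
\end{abstract}

\maketitle

\section*{Introduction}

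By a theorem of Gabe and Szab\'o \cite{GS}, outer actions of a finite group $G$ on Kirchberg algebras are classified by equivariant Kasparov theory. To pass from there to $K$-theoretic invariants one needs a universal coefficient theorem (UCT). The available ones \cite{Koehler,Dell,MN24,MN26} apply to the equivariant bootstrap class $\FB^G$, which consists of the actions that are $KK^G$-equivalent to an action on a type~I algebra. Izumi's earlier classification of $\IZ_p$-actions on $\CO_2$ has a restriction of a similar kind \cite{Izumi04}. It applies to strongly approximately inner actions, for which each automorphism is a point-norm limit of inner automorphisms implemented by invariant unitaries. Barlak and Szab\'o \cite{BS19} verified this property for outer diagonal quasi-free actions on Cuntz-Krieger algebras of aperiodic matrices.

This paper is concerned with whether these restrictions are needed at all.

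\begin{questionoz}
Does every action of a finite group $G$ on a separable nuclear \cstar-algebra belong to $\FB^G$? In particular, is every outer action of $\IZ_p$ on $\CO_2$, for $p$ prime, strongly approximately inner?
\end{questionoz}

The second part goes back to \cite{Izumi04}. For the trivial group, the first part is the UCT problem, which is in turn equivalent to the UCT for crossed products of $\CO_2$ by $\IZ_2$ and $\IZ_3$; see \cite{BS17} and also \cite{BL}.

For nontrivial groups there is a further difficulty. If $A\in\FB^G$, then all the crossed products $A\rtimes H$ with $H\leq G$ satisfy the UCT. Meyer \cite{Meyer21} and Meyer--Nadareishvili \cite{MN24} ask about the converse. Even if the UCT problem is solved positively, one has to rule out actions that are not $KK^G$-contractible although all their crossed products are $KK$-contractible. We know of no earlier result that constrains such actions by means of the UCT.

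Our main result does so. It is unconditional and does not require nuclearity.

\begin{theoremoz}[see Theorem~\ref{thm:main}]
Let $G$ be a finite group, and let $A$ and $B$ be separable $G$-\cstar-algebras. Suppose that for every cyclic subgroup $H\leq G$, the crossed product $A\rtimes H$ is $KK$-contractible and $(A\otimes B)\rtimes H$ satisfies the UCT. Then $(A\otimes B)\rtimes G$ is $KK$-contractible.
\end{theoremoz}

This yields an equivariant K\"unneth theorem whose hypotheses involve only the ordinary UCT. The earlier ones \cite{Dell,Rosenberg} require one of the two actions to lie in an equivariant bootstrap class. For nuclear \cstar-algebras, the consequences are as follows.

\begin{theoremoz}[see Corollaries~\ref{cor:Kunneth}, \ref{cor:dual} and \ref{cor:nilpotent}]
Suppose that all separable nuclear \cstar-algebras satisfy the UCT. Let $G$ be a finite group, let $d$ be the largest order of an element of $G$, and let $A$ be a separable nuclear $G$-\cstar-algebra.
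\begin{enumerate}
\item There is a $KK^G$-morphism from an object of $\FB^G$ to $A$ whose cone $X$ has $KK^G$-contractible tensor power $X^{\otimes d}$.
\item The equivariant K\"unneth spectral sequence computes $K^G_*(A\otimes B)$ for every separable nuclear $G$-\cstar-algebra $B$.
\item If $A$ has a nuclear Spanier-Whitehead dual in $KK^G$, then $A\in\FB^G$.
\end{enumerate}
\end{theoremoz}

The proof reduces to a cyclic group $G=\IZ_n$ and to actions that are contractible over all proper subgroups. Such an action splits according to the eigenvalue of the generator of $G$, regarded as a $KK^G$-automorphism. This eigenvalue is an $n$-th root of unity, and we call its exponent the spin. Crossed products only detect spin zero. However, two summands of opposite nonzero spins have a tensor product of spin zero, and the task is to show that this product is contractible if it lies in $\FB^G$.

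To this end we pass to an $m$-fold tensor power, on which $\IZ_{nm}$ acts by a twisted cyclic shift. There the spin is refined to a residue modulo $nm$. A permutation of the tensor factors conjugates the shift to its $u$-th power, and this multiplies spins by $u^2$. On the other hand, a tensor product that lies in the bootstrap class turns out to single out one spin. For large $m$ the two facts are incompatible.

Some of the ingredients are familiar from elsewhere. The tensor power construction is modelled on Atiyah's description of the Adams operations \cite{Atiyah} and on the geometric fixed points of the norm \cite{HHR}. Tensor powers were studied in Kasparov theory in \cite{Izumi19,CEKN}, and we use the same kind of filtration as these papers. The rule that spins get multiplied by $u^2$ parallels the Galois symmetry of the $T$-matrix in conformal field theory, which Bantay \cite{Bantay} derived from permutation orbifolds.

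For the Cuntz algebra $\CO_2$ we obtain the following.

\begin{coroz}[see Corollary~\ref{cor:Izumi}]
Suppose that all separable nuclear \cstar-algebras satisfy the UCT, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every outer action of $\IZ_p$ on $\CO_2$ is strongly approximately inner.
\item An outer action $\alpha$ of $\IZ_p$ on $\CO_2$ has the Rokhlin property whenever $\alpha^{\otimes p}$ has it.
\end{enumerate}
\end{coroz}

These results fall short of answering the Question, even conditionally on the UCT. They show that a counterexample which is not tensor-nilpotent modulo $\FB^G$ would disprove the UCT for nuclear \cstar-algebras. The tensor-nilpotent case is left open.

\section{Preliminaries}

\begin{nota}
All \cstar-algebras are separable. Tensor products are minimal and carry the diagonal action. For a finite group $G$, the Kasparov category $KK^G$ is a triangulated symmetric monoidal category with countable direct sums \cite{MNest}. In particular, every idempotent endomorphism $e$ of an object $A$ has an image $eA$. We write $\Sigma$ for suspension and $\simeq$ for isomorphism in this category, and call $A$ contractible if $A\simeq0$. The morphism groups are modules over the representation ring $R(G)$. For $H\leq G$ we have
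\[
K_*^H(A)=K_*(A\rtimes H)\cong KK^G_*(C(G/H),A).
\]
The bootstrap class $\FB^G$ is the localizing subcategory generated by the algebras $C(G/H)$. It is closed under direct summands.
\end{nota}

We shall need the following known facts.

\begin{theorem}\label{thm:bootstrap}
Let $G$ be a finite group and $A$ a $G$-\cstar-algebra.
\begin{enumerate}
\item\label{b:typeI} One has $A\in\FB^G$ if and only if $A$ is $KK^G$-equivalent to an action on a type~I algebra \cite[Theorem~3.10]{DEM}, \cite[Corollary~3.3]{MN24}.
\item\label{b:cell} There is an exact triangle $\tilde A\to A\to X\to\Sigma\tilde A$ with $\tilde A\in\FB^G$ and $K^H_*(X)=0$ for all $H\leq G$. An object of $\FB^G$ on which all the functors $K^H_*$ vanish is contractible \cite{Dell}.
\item\label{b:cyclic} The object $A$ lies in the localizing subcategory generated by the algebras $C(G/H)\otimes A$ with $H$ cyclic \cite{AK}, \cite[Theorem~3.1]{MN24}.
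\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:bootstrap}
By \ref{b:typeI}, the bootstrap classes are closed under tensor products and restriction. By \ref{b:cyclic}, $A$ is contractible if its restrictions to all cyclic subgroups are. Likewise, $A\rtimes G$ is contractible if $A\rtimes H$ is contractible for all cyclic $H$.

If $C\in\FB^G$ and $B\rtimes H$ satisfies the UCT for all cyclic $H$, then so does $(C\otimes B)\rtimes H$, as one checks on the generators of $\FB^H$.

Finally, the cone of a $KK^G$-morphism between nuclear algebras is equivalent to a nuclear algebra, because the morphism is represented by an equivariantly semisplit extension \cite{Thomsen00}.
\end{rem}

The next theorem is used only for the applications to $\CO_2$.

\begin{theorem}[{\cite[Sections~5 and~6]{GS}, \cite[Theorem~2.1]{Meyer21}}]\label{thm:GS}
Let $G$ be a finite group.
\begin{enumerate}
\item Two outer actions of $G$ on unital Kirchberg algebras are conjugate if there is a $KK^G$-equivalence between them that preserves the class of the unit.
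\item Two unital equivariant $*$-homomorphisms between such actions with the same $KK^G$-class are approximately unitarily equivalent via invariant unitaries.
\item Every nuclear $G$-\cstar-algebra is $KK^G$-equivalent to an outer action on a stable Kirchberg algebra.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:Rokhlin}
There is a unique Rokhlin action of $G$ on $\CO_2$ up to conjugacy \cite[Theorem~4.2]{Izumi04}. It absorbs the trivial action on $\CO_2$ and is therefore contractible. Hence an outer action on $\CO_2$ has the Rokhlin property if and only if it is contractible in $KK^G$.
\end{rem}

For the rest of this section, $G=\IZ_n$ is cyclic of order $n\geq2$, with a fixed generator $g$.

\begin{nota}\label{nota:cyclic}
Let $t$ be the character with $t(g)=e^{2\pi i/n}$, so that $R(G)=\IZ[t]/(t^n-1)$. For an action $\alpha$ on $A$, put
\[
s=s_A=[\alpha_g]\in KK^G(A,A).
\]
Every morphism in $KK^G$ is composed of equivariant $*$-homomorphisms and inverses of such \cite{Meyer00}. Thus $s$ commutes with all morphisms. Clearly $s_{A\otimes B}=s_A\otimes s_B$ and $s_\IC=1$. It follows that $s$ acts trivially on $K_*^G(A)$.

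For a prime $p$ dividing $n$, put $\chi_p=t^{n/p}$ and $\nu_p=1+\chi_p+\dots+\chi_p^{p-1}$. The idempotent
\[
\eps=\prod_{p\mid n}\Big(1-\frac{\nu_p}{p}\Big)\in R(G)[1/n]
\]
is the characteristic function of the set of generators of $G$. The ring $\eps R(G)[1/n]$ is isomorphic to
\[
R_n=\IZ[t,1/n]/(\Phi_n(t)),
\]
where $\Phi_n$ is the cyclotomic polynomial. Note that $1-t^k$ is a unit in $R_n$ unless $n$ divides $k$. We give the UHF algebra $M_{n^\infty}$ the trivial action and put $E=\eps M_{n^\infty}\in\FB^G$.
\end{nota}

\begin{defi}
An object $A$ of $KK^G$ is called geometric if $n$ is invertible in $KK^G(A,A)$ and $\eps$ acts on $A$ as the identity.
\end{defi}

For every $A$, the object $A\otimes E$ is geometric, and $K^G_*(A\otimes E)=\eps K_*^G(A)[1/n]$. If $n$ is invertible on $A$, then $A\simeq A\otimes M_{n^\infty}$ by \cite[Section~4.1]{MN24}. So geometric objects satisfy $A\simeq A\otimes E$, and in particular $E\otimes E\simeq E$. As $\eps$ vanishes on proper subgroups, geometric objects are contractible over these. For the same reason, $A\otimes E\simeq0$ if $A$ is induced from a proper subgroup.

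\begin{lemma}\label{lem:geometric}
Let $A$ be a $G$-\cstar-algebra.
\begin{enumerate}
\item If $K_*^H(A)=0$ for all proper subgroups $H$, then $K_*^G(A)\cong K^G_*(A\otimes E)$.
\item If $A$ is contractible over all proper subgroups, then $A$ is geometric.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a prime $p\mid n$ and let $H=\ker\chi_p$. Let $S$ be the unit circle with the action given by $\chi_p$. Then $C(S)$ is an extension of $C(G/H)$ by $\Sigma C(G/H)$. By equivariant Bott periodicity it is also a cone of $1-\chi_p$, up to suspension.

The hypothesis therefore implies that $1-\chi_p$ acts invertibly on $K_*^G(A)$ in the first case, and on $A$ in the second. Since $(1-\chi_p)\nu_p=0$, the element $\nu_p$ acts as zero. Modulo $\nu_p$, the prime $p$ is a unit multiple of $(1-\chi_p)^{p-1}$, so it acts invertibly. As $p$ was arbitrary, $n$ acts invertibly and $\eps$ acts as the identity.
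\end{proof}

\begin{defi}
A geometric object has spin $k\in\IZ_n$ if $s=t^k$ on it. For an arbitrary $A$, the elements
\[
\frac1n\sum_{j=0}^{n-1}t^{-kj}s^j,\qquad k\in\IZ_n,
\]
are orthogonal idempotent endomorphisms of $A\otimes E$ with sum $1$. We denote their images by $A_k$. Thus $A\otimes E\simeq\bigoplus_kA_k$, and $A_k$ has spin $k$.
\end{defi}

\begin{rem}\label{rem:spin}
Spins add under tensor products, so that
\begin{equation}\label{eq:tensor}
(A\otimes B)_l\simeq\bigoplus_{k\in\IZ_n}A_k\otimes B_{l-k}.
\end{equation}
For $k\neq0$, the endomorphism $1-s=1-t^k$ of $A_k$ is invertible and induces zero on $K^G_*$. Hence $K_*^G(A_k)=0$. If $A\in\FB^G$, then Theorem~\ref{thm:bootstrap}\,\ref{b:cell} gives $A_k\simeq0$ for $k\neq 0$. In other words, geometric objects of $\FB^G$ have spin zero.
\end{rem}

The summand of spin zero is controlled by the crossed product.

\begin{lemma}\label{lem:spin zero}
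If $A\rtimes G$ satisfies the UCT, then $A_0\in\FB^G$. If $A\rtimes G$ is contractible, then $A_0\simeq0$.
\end{lemma}
\begin{proof}
Embed $G$ into $\IT$ via $t$, and let $M=\operatorname{Ind}_G^\IT A$. As a $G$-algebra, $M$ is the mapping torus of $\alpha_g^{-1}$ with the pointwise action. Up to suspension, it is therefore a cone of $1-s_A^{-1}$. This morphism respects the spin decomposition of $A\otimes E$ and vanishes on $A_0$. So $A_0$ is a direct summand of $M\otimes E$.

By Green's imprimitivity theorem, $D=M\rtimes\IT$ is Morita equivalent to $A\rtimes G$. By Takai duality, $M$ is $KK^\IT$-equivalent to $D\rtimes\IZ$ with the dual action. The Pimsner-Voiculescu Toeplitz extension of $D\rtimes\IZ$ is $\IT$-equivariant and semisplit. Its ideal and its middle term are both $KK^\IT$-equivalent to $D$ with the trivial action \cite[Theorem~4.4 and Remark~4.10]{Pimsner}. Hence $M\in\FB^G$ if $D$ satisfies the UCT, and $M\simeq0$ if $D\simeq0$.
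\end{proof}

\begin{nota}
Let $F=\IQ$, or $F=\IF_q$ for a prime $q$ not dividing $n$. Choose a commutative \cstar-algebra $Z_F$ with $K_0(Z_F)=F$ and $K_1(Z_F)=0$, and give it the trivial action; see \cite[Section~23.10]{Blackadar}. The UCT shows that $KK(Z_F,Z_F)=F$.

An object is called $F$-linear if its endomorphism ring is an $F$-algebra. This property is preserved by additive functors, by direct summands and by tensoring with any object. We regard the product of fields $F\otimes R_n$ as a direct factor of $F\otimes R(G)$. Its idempotents then act on every $F$-linear object.
\end{nota}

\begin{lemma}\label{lem:residue}
Let $W\in\FB^G$ be geometric and not contractible.
\begin{enumerate}
\item\label{r:1} There is a field $F$ as above with $W\otimes Z_F\not\simeq0$.
\item\label{r:2} If $W$ is $F$-linear, then it has a direct summand $e\Sigma^aZ_F$, where $a\in\{0,1\}$ and $e$ is a primitive idempotent of $F\otimes R_n$.
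\item\label{r:3} No tensor power of $W$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{r:1}: The group $K_*^G(W)$ is a nonzero $\IZ[1/n]$-module. So it is either not a torsion group, or it has $q$-torsion for some prime $q\nmid n$. Now apply the ordinary K\"unneth formula to $(W\rtimes G)\otimes Z_F$.

\ref{r:2}: By \cite[Theorem~1.1]{MN24}, the functor $K_*^G$ induces a bijection between equivalence classes of geometric objects of $\FB^G$ and isomorphism classes of countable $\IZ_2$-graded $R_n$-modules. The nonzero module $K_*^G(W)$ over the semisimple ring $F\otimes R_n$ has a simple direct summand. This summand is isomorphic to $K_*^G(e\Sigma^aZ_F)$ for suitable $e$ and $a$. Realize a complement by an object $W'$. Then $W\simeq e\Sigma^aZ_F\oplus W'$.

\ref{r:3}: By the first two parts, $(W\otimes Z_F)^{\otimes j}$ has the direct summand $e\big((\Sigma^aZ_F)^{\otimes j}\big)$. The equivariant $K$-theory of the latter is
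\[
e(F\otimes R_n)\otimes_F K_*\big((\Sigma^aZ_F)^{\otimes j}\big)\neq0.\qedhere
\]
\end{proof}

\section{Main results}

\begin{nota}
Let $G=\IZ_n$ with $n\geq2$, and let $m\geq2$. Let $G'=\IZ_{nm}$ have the generator $\gamma$, and identify $g$ with $\gamma^m$. We write $t'$, $s'$, $\eps'$ and $E'$ for the data that Notation~\ref{nota:cyclic} attaches to $G'$. For a $G$-action $\alpha$ on $A$, let $N(A)$ be the algebra $A^{\otimes m}$ with the $G'$-action
\begin{equation}\label{eq:norm}
\gamma(a_0\otimes\dots\otimes a_{m-1})=\alpha_g(a_{m-1})\otimes a_0\otimes\dots\otimes a_{m-2}.
\end{equation}
Observe that $\gamma^m$ acts as $\alpha_g^{\otimes m}$.
\end{nota}

The functor $N$ is not additive, but it becomes so after tensoring with $E'$.

\begin{prop}\label{prop:Adams}
There is an additive functor $\Psi\colon KK^G\to KK^{G'}$ with $\Psi(A)=N(A)\otimes E'$ and the following properties.
\begin{enumerate}
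\item\label{a:1} $\Psi(A\otimes B)\simeq\Psi(A)\otimes\Psi(B)$.
\item\label{a:2} $\Psi(s_A)=(s'_{\Psi(A)})^m$ and $\Psi(t\cdot\id_A)=t'^m\cdot\id_{\Psi(A)}$.
\item\label{a:3} $\Psi(\FB^G)\subset\FB^{G'}$.
\item\label{a:4} Let $W\in\FB^G$ be geometric, $F$-linear and not contractible, where the characteristic of $F$ does not divide $nm$. Then $\Psi(W)\not\simeq0$.
\end{enumerate}
\end{prop}
\begin{proof}
For an equivariant $*$-homomorphism $\varphi$, put $\Psi(\varphi)=[\varphi^{\otimes m}]\otimes\id_{E'}$. By the universal property of $KK^G$ \cite{Thomsen98,Meyer00}, this extends to an additive functor provided that it is homotopy invariant, stable and split exact.

Homotopy invariance is clear. If $\CH$ is a $G$-Hilbert space, then
\begin{equation}\label{eq:stable}
N(A\otimes\CK(\CH))\cong N(A)\otimes\CK(\CH^{\otimes m}),
\end{equation}
where $G'$ acts on $\CH^{\otimes m}$ as in \eqref{eq:norm}. This gives stability.

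Let $0\to I\to A\to B\to0$ be an equivariantly split extension, and regard $B$ as a subalgebra of $A$. For $S\subset\{0,\dots,m-1\}$, let $A^S\subset A^{\otimes m}$ be the tensor product with the factor $I$ at the places in $S$ and the factor $B$ elsewhere. The projections associated with $A=I+B$ are completely bounded. Hence $A^{\otimes m}$ is the Banach space direct sum of the subalgebras $A^S$. As $A^SA^{S'}\subset A^{S\cup S'}$, the subspaces
\[
J_r=\sum_{|S|\geq r}A^S,\qquad 0\leq r\leq m,
\]
are $G'$-invariant ideals. We have $J_m=N(I)$, and $J_1$ is the kernel of the split surjection $N(A)\to N(B)$.

The quotient $J_r/J_{r+1}$ is the \cstar-direct sum of the $A^S$ with $|S|=r$. The sum of the inclusions of these algebras is a completely positive section of $J_r\to J_r/J_{r+1}$. It can be replaced by a contractive section \cite[Remark~2.5]{CS} and then averaged over $G'$, so these extensions give exact triangles.

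For $0<r<m$, the cyclic shift fixes no subset of size $r$. Thus $J_r/J_{r+1}$ is a direct sum of algebras induced from proper subgroups of $G'$, and its tensor product with $E'$ is contractible. We conclude that $N(I)\otimes E'\to J_1\otimes E'$ is an equivalence. This proves split exactness.

\ref{a:1}: This follows from $N(A\otimes B)\cong N(A)\otimes N(B)$ and $E'\otimes E'\simeq E'$.

\ref{a:2}: The first formula holds because $\gamma^m=\alpha_g^{\otimes m}$ on $N(A)$ and $s'=1$ on $E'$. For the second, let $\CH=\IC\oplus\IC_t$. The two corner embeddings of $A$ into $A\otimes\CK(\CH)$ are equivalences that differ by multiplication with $t$. Under \eqref{eq:stable}, their tensor powers are the corner embeddings given by the lines $\IC^{\otimes m}$ and $\IC_t^{\otimes m}$. On these lines $\gamma$ acts by $1$ and by $t(g)=t'(\gamma)^m$, respectively. Hence the tensor powers differ by multiplication with $t'^m$.

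\ref{a:3}: If $A$ is of type~I, then so is $N(A)$. Now use Theorem~\ref{thm:bootstrap}\,\ref{b:typeI}.

\ref{a:4}: By Lemma~\ref{lem:residue}, it is enough to consider $W=eZ$, where $Z=\Sigma^aZ_F=C_0(Y)$ carries the trivial action. Here $N(Z)=C_0(Y^m)$, and the fixed point set of $G'$ in $Y^m$ is the diagonal. By Segal's localization theorem \cite[Proposition~4.1]{Segal}, restriction to the diagonal is an isomorphism on $\eps'K_*^{G'}(\,\cdot\,)[1/nm]$. Therefore $K_*^{G'}(\Psi(Z))$ is a free module of rank one over $F\otimes R_{nm}$.

Write $e=e(t)$ as a polynomial over $F$. By additivity and \ref{a:2}, we have $\Psi(eZ)=e(t'^m)\Psi(Z)$. The map $F\otimes R_n\to F\otimes R_{nm}$ with $t\mapsto t'^m$ is injective, since the $nm$-th cyclotomic integers form a free module over the $n$-th. So $K_*^{G'}(\Psi(eZ))\neq0$.
\end{proof}

\begin{lemma}\label{lem:Galois}
Let $u$ be a positive integer coprime to $m$ with $u\equiv1$ modulo $n$. Let $\theta$ be the automorphism of $G'$ with $\theta(\gamma)=\gamma^u$, and let $\theta^*$ denote the pullback of actions along $\theta$. Then
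\[
\theta^*\big(\Psi(A)_i\big)\simeq\Psi(A)_{u^2i}
\]
for all $G$-\cstar-algebras $A$ and all $i\in\IZ_{nm}$.
\end{lemma}
\begin{proof}
Let $\iota$ be the embedding of $A$ into the multiplier algebra of $N(A)$ as the factor at place $0$. The maps $\gamma^{uj}\circ\iota$, for $0\leq j<m$, identify $A$ with the $m$ different tensor factors, because $u$ is coprime to $m$. So
\[
a_0\otimes\dots\otimes a_{m-1}\mapsto\prod_{j=0}^{m-1}\gamma^{uj}(\iota(a_j))
\]
is an automorphism of $A^{\otimes m}$. Since $\gamma^{um}\circ\iota=\iota\circ\alpha_g^u=\iota\circ\alpha_g$, it intertwines $\gamma$ with $\gamma^u$. Thus $\theta^*N(A)\cong N(A)$. As $\eps'$ is $\theta$-invariant, we also have $\theta^*E'\simeq E'$, and hence $\theta^*\Psi(A)\simeq\Psi(A)$.

It remains to see how $\theta^*$ changes spins. Let $D$ have spin $i$. Applying $\theta^*$ to the equation $s'_D=t'^i\cdot\id_D$ gives $\theta^*(s'_D)=t'^{ui}\cdot\id_{\theta^*D}$. The generator $\gamma$ acts on $\theta^*D$ as $\gamma^u$ acts on $D$. So
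\[
s'_{\theta^*D}=\theta^*(s'_D)^u=t'^{u^2i}\cdot\id_{\theta^*D},
\]
and $\theta^*D$ has spin $u^2i$.
\end{proof}

The following is the key step of the paper.

\begin{theorem}\label{thm:key}
Let $G=\IZ_n$. Let $A$ be a geometric object of spin $k\neq0$, and let $B$ be any $G$-\cstar-algebra. If $A\otimes B\in\FB^G$, then $A\otimes B\simeq0$.
\end{theorem}
\begin{proof}
Suppose that $W=A\otimes B$ is not contractible. It is geometric because $A$ is. By Lemma~\ref{lem:residue}\,\ref{r:1}, we may replace $B$ by $B\otimes Z_F$ and assume that $W$ is $F$-linear.

If $F=\IQ$, put $u=n+1$. If $F=\IF_q$, let $u>1$ be a power of $q$ with $u\equiv1$ modulo $n$. Choose $r$ with $2^r>u^2$, and put $m=n^r$. Then $u$ is coprime to $m$, and the characteristic of $F$ does not divide $nm$. Let $\Psi$ and $\theta$ be associated with these choices.

By Proposition~\ref{prop:Adams}, the object
\[
\Psi(W)\simeq\bigoplus_{i,j\in\IZ_{nm}}\Psi(A)_i\otimes\Psi(B)_j
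\]
is geometric, $F$-linear and not contractible, and it lies in $\FB^{G'}$. By Remark~\ref{rem:spin} it has spin zero, so that
\begin{equation}\label{eq:cross}
\Psi(A)_i\otimes\Psi(B)_j\simeq0\quad\text{whenever }i+j\neq0.
\end{equation}
Hence there is some $i$ for which
\[
V=\Psi(A)_i\otimes\Psi(B)_{-i}\not\simeq0.
\]

We claim that $u^2i\neq i$ in $\IZ_{nm}$. Since $s_A=t^k$, Proposition~\ref{prop:Adams}\,\ref{a:2} shows that $t'^{im}=s'^m=t'^{km}$ on $\Psi(A)_i$. This object is not contractible, so $i\equiv k$ modulo $n$. Represent $i$ by an integer. As $n\nmid i$, there is a prime $p$ whose valuation satisfies $v_p(i)<v_p(n)$. The choice of $r$ gives $v_p(u^2-1)<r$. Therefore
\[
v_p\big((u^2-1)i\big)<r+v_p(n)\leq(r+1)v_p(n)=v_p(nm),
\]
which proves the claim.

Lemma~\ref{lem:Galois} yields $\theta^*V\simeq\Psi(A)_{u^2i}\otimes\Psi(B)_{-u^2i}$. Rearranging the factors, we obtain from the claim and \eqref{eq:cross} that
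\begin{equation}\label{eq:zero}
V\otimes\theta^*V\simeq\big(\Psi(A)_i\otimes\Psi(B)_{-u^2i}\big)\otimes\big(\Psi(A)_{u^2i}\otimes\Psi(B)_{-i}\big)\simeq0.
\end{equation}

On the other hand, $V$ is a direct summand of $\Psi(W)$. So Lemma~\ref{lem:residue}\,\ref{r:2} applies to $V$ and provides a direct summand $V'=e\Sigma^aZ_F$, where $e=e(t')$ is a primitive idempotent of $F\otimes R_{nm}$. We have $\theta^*V'=e(t'^u)\Sigma^aZ_F$.

If $F=\IQ$, then $F\otimes R_{nm}$ is a field and $e$ is its unit, so $e(t'^u)=e$. If $F=\IF_q$, then $e(t'^u)=e^u=e$ because $u$ is a power of $q$. In both cases $\theta^*V'\simeq V'$. Thus $V\otimes\theta^*V$ has the direct summand $V'\otimes V'$, which is not contractible by Lemma~\ref{lem:residue}\,\ref{r:3}. This contradicts \eqref{eq:zero}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, and let $A$ and $B$ be $G$-\cstar-algebras. Suppose that for every cyclic subgroup $H\leq G$, the algebra $A\rtimes H$ is contractible and $(A\otimes B)\rtimes H$ satisfies the UCT. Then $(A\otimes B)\rtimes H$ is contractible for every subgroup $H\leq G$.
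\end{theorem}
\begin{proof}
By Remark~\ref{rem:bootstrap}, we may assume that $G=\IZ_n$. We use induction on $n$, the case $n=1$ being clear. As $(A\otimes B)\rtimes G$ satisfies the UCT, it suffices to show that $K_*^G(A\otimes B)=0$.

The induction hypothesis gives $K_*^H(A\otimes B)=0$ for all proper subgroups $H$. By Lemma~\ref{lem:geometric} and Remark~\ref{rem:spin},
\[
K^G_*(A\otimes B)\cong K_*^G(A\otimes B\otimes E)\cong K_*^G\big((A\otimes B)_0\big).
\]
Lemma~\ref{lem:spin zero} shows that $A_0\simeq0$ and $(A\otimes B)_0\in\FB^G$. By \eqref{eq:tensor}, the latter object is the direct sum of the $A_k\otimes B_{-k}$ with $k\neq0$. Each of these summands lies in $\FB^G$, and so is contractible by Theorem~\ref{thm:key}.
\end{proof}

The groups $K_*^H(A)$ for $H\leq G$ form a graded Mackey module $k_*(A)$ over the representation Green functor $R^G$. For $A\in\FB^G$ and arbitrary $B$, Dell'Ambrogio \cite{Dell} constructs a convergent K\"unneth spectral sequence
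\begin{equation}\label{eq:Kunneth}
E^2_{p,q}=\operatorname{Tor}^{R^G}_p\big(k_*(A),k_*(B)\big)_q\ \Longrightarrow\ K^G_{p+q}(A\otimes B).
\end{equation}

\begin{cor}\label{cor:Kunneth}
Let $G$ be a finite group. Suppose that the crossed products of $A$, $B$ and $A\otimes B$ by all cyclic subgroups satisfy the UCT. Then there is a convergent spectral sequence \eqref{eq:Kunneth}.
\end{cor}
\begin{proof}
Take a triangle $\tilde A\to A\to X\to\Sigma\tilde A$ as in Theorem~\ref{thm:bootstrap}\,\ref{b:cell}, and let $H$ be cyclic. By Remark~\ref{rem:bootstrap}, the algebras $\tilde A\rtimes H$ and $(\tilde A\otimes B)\rtimes H$ satisfy the UCT. Hence so do $X\rtimes H$ and $(X\otimes B)\rtimes H$. As $K_*(X\rtimes H)=0$, the algebra $X\rtimes H$ is contractible. Theorem~\ref{thm:main} now gives
\begin{equation}\label{eq:XB}
K_*^G(X\otimes B)=0.
\end{equation}
Thus $K_*^G(\tilde A\otimes B)\cong K_*^G(A\otimes B)$. Since $k_*(\tilde A)\cong k_*(A)$, the spectral sequence for $\tilde A$ and $B$ has the required form.
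\end{proof}

A Spanier-Whitehead dual of $A$ is a $G$-\cstar-algebra $A^\vee$ with natural isomorphisms $KK^G(A\otimes C,D)\cong KK^G(C,A^\vee\otimes D)$. For example, a quasi-free action on a Cuntz-Krieger algebra has a nuclear dual, being a cone of a morphism between finite dimensional algebras \cite{Pimsner}.

\begin{cor}\label{cor:dual}
Let $G$ be a finite group, and let $A$ be a $G$-\cstar-algebra with a dual $A^\vee$. If the crossed products of $A$, $A^\vee$ and $A\otimes A^\vee$ by all cyclic subgroups satisfy the UCT, then $A\in\FB^G$.
\end{cor}
\begin{proof}
Apply \eqref{eq:XB} with $B=A^\vee$. It gives $KK^G(A,X)\cong K_0^G(A^\vee\otimes X)=0$. So the morphism $A\to X$ vanishes, and $A$ is a direct summand of $\tilde A$.
\end{proof}

\begin{cor}\label{cor:nilpotent}
Suppose that all separable nuclear \cstar-algebras satisfy the UCT. Let $G$ be a finite group all of whose elements have order at most $d$. If $X^1,\dots,X^d$ are nuclear $G$-\cstar-algebras with $K_*^H(X^j)=0$ for all $j$ and all $H\leq G$, then
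\[
X^1\otimes\dots\otimes X^d\simeq0.
\]
In particular, for every nuclear $G$-\cstar-algebra $A$ there is an exact triangle $\tilde A\to A\to X\to\Sigma\tilde A$ with $\tilde A\in\FB^G$ and $X^{\otimes d}\simeq0$.
\end{cor}
\begin{proof}
All the crossed products $X^j\rtimes H$ are contractible by the UCT. By Remark~\ref{rem:bootstrap}, we may assume that $G=\IZ_n$ with $n\leq d$. We use induction on $n$, the case $n=1$ being clear.

By the induction hypothesis and Lemma~\ref{lem:geometric}, the tensor product is geometric. It is thus the direct sum of the objects
\begin{equation}\label{eq:summand}
(X^1)_{k_1}\otimes\dots\otimes(X^d)_{k_d}.
\end{equation}
By Lemma~\ref{lem:spin zero}, only nonzero residues $k_j$ contribute. Among the $d+1$ partial sums of the $k_j$, two agree in $\IZ_n$. So there is a nonempty interval $J$ with $\sum_{j\in J}k_j=0$. The object $\bigotimes_{j\in J}(X^j)_{k_j}$ is a direct summand of $\big(\bigotimes_{j\in J}X^j\big)_0$, and so lies in $\FB^G$ by Lemma~\ref{lem:spin zero}. Theorem~\ref{thm:key} shows that it is contractible. Hence so is \eqref{eq:summand}.

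For the last assertion, take the triangle of Theorem~\ref{thm:bootstrap}\,\ref{b:cell}. We may choose $\tilde A$ of type~I, and then $X$ is equivalent to a nuclear algebra by Remark~\ref{rem:bootstrap}.
\end{proof}

We turn to actions of $\IZ_p$ on $\CO_2$, where $p$ is a prime. As $\CO_2$ is contractible, these actions are geometric by Lemma~\ref{lem:geometric}. The crossed product by an outer action is a unital Kirchberg algebra. By the Kirchberg-Phillips theorem \cite{Phillips}, it is isomorphic to $\CO_2$ precisely when it is contractible. Our first application is unconditional.

\begin{cor}
Let $\alpha$ and $\beta$ be outer actions of $\IZ_2$ on $\CO_2$ whose crossed products are isomorphic to $\CO_2$. Then $\alpha\otimes\beta$ has the Rokhlin property if and only if its crossed product satisfies the UCT.
\end{cor}
\begin{proof}
Both actions have spin $1$ by Lemma~\ref{lem:spin zero}, so $\alpha\otimes\beta$ has spin zero. If its crossed product satisfies the UCT, then $\alpha\otimes\beta$ lies in $\FB^{\IZ_2}$ by the same lemma. It is then contractible by Theorem~\ref{thm:key}. Conversely, a contractible action has a contractible crossed product. The claim follows from Remark~\ref{rem:Rokhlin}.
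\end{proof}

\begin{cor}\label{cor:Izumi}
Suppose that all separable nuclear \cstar-algebras satisfy the UCT, and let $p$ be a prime. Then every outer action of $\IZ_p$ on $\CO_2$ with a nuclear Spanier-Whitehead dual is strongly approximately inner. Moreover, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i:a} Every outer action of $\IZ_p$ on $\CO_2$ is strongly approximately inner.
\item\label{i:b} An outer action $\alpha$ of $\IZ_p$ on $\CO_2$ has the Rokhlin property whenever $\alpha^{\otimes p}$ has it.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G=\IZ_p$, and let $A$ denote $\CO_2$ with an outer action $\alpha$. If $A$ has spin zero, then $[\alpha_h]=[\id_A]$ for all $h\in G$, and $\alpha$ is strongly approximately inner by Theorem~\ref{thm:GS}. The first assertion thus follows from Corollary~\ref{cor:dual} and Remark~\ref{rem:spin}.

\ref{i:b}$\Rightarrow$\ref{i:a}: By Lemma~\ref{lem:spin zero}, we have $A_0\in\FB^G$. So the cone $X=\bigoplus_{k\neq0}A_k$ of $A_0\to A$ is equivalent to a nuclear algebra. It is non-equivariantly contractible, and $K_*^G(X)=0$ by Remark~\ref{rem:spin}. Corollary~\ref{cor:nilpotent} gives $X^{\otimes p}\simeq0$.

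By Theorem~\ref{thm:GS}, $X$ is equivalent to an outer action on a stable Kirchberg algebra. The fixed point algebra of this action is purely infinite and simple, so it contains a nonzero projection. Cutting down by it, we obtain an outer action $\beta$ on $\CO_2$ that is equivalent to $X$. By Remark~\ref{rem:Rokhlin}, $\beta^{\otimes p}$ has the Rokhlin property. Hence so does $\beta$, by \ref{i:b}. Thus $X\simeq0$, and $A$ has spin zero.

\ref{i:a}$\Rightarrow$\ref{i:b}: Suppose that $\alpha^{\otimes p}$ has the Rokhlin property. Then $A^{\otimes p}\simeq0$, and so $A_0^{\otimes p}\simeq0$. As $A_0\in\FB^G$, Lemma~\ref{lem:residue}\,\ref{r:3} gives $A_0\simeq0$. Therefore $K_*^G(A)=0$ and $A\rtimes G\cong\CO_2$.

Since $A$ is geometric, the unital inclusion $A\to A\otimes M_{p^\infty}$ is a $KK^G$-equivalence. By Theorem~\ref{thm:GS}, $\alpha$ absorbs the trivial action on $M_{p^\infty}$. For such actions, strong approximate innerness implies approximate representability, and hence the Rokhlin property of the dual action \cite[Lemmas~3.8 and~3.10]{Izumi04}. By \ref{i:a} and Remark~\ref{rem:Rokhlin}, the dual action on $A\rtimes G\cong\CO_2$ is thus equivariantly contractible. Takai duality gives $A\simeq0$ in $KK^G$, so $\alpha$ has the Rokhlin property.
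\end{proof}

\end{document}
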